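\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}
\def\les{\lesssim}
\def\ges{\gtrsim}
\def\cIa{\mathcal{I}_\alpha}
\def\cF{\mathcal{F}_{\alpha,Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp threshold for convex charged drops]{A sharp threshold for the minimality of the ball\\ in a nonlocal isoperimetric model of convex charged drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider convex bodies of given volume which minimize the sum of the perimeter and of a capacitary Riesz energy of order $\alpha\in(0,n]$. We prove that the ball is the minimizer for small charges if and only if $\alpha\le3$. For $\alpha>3$ we find the order of the energy gap, and we show that no minimizer is of class $C^{1,1}$, whatever the charge.
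\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, $\alpha\in(0,n]$ and $Q>0$, and let $B$ be the closed unit ball of $\R^n$. We are concerned with the shape and the regularity of the solutions to
\begin{equation}\label{minproblem}
\min\left\{\cF(E):=P(E)+Q^2\cIa(E)\ :\ E\subset\R^n\text{ convex body},\ |E|=|B|\right\}.
\end{equation}
Here $P$ is the perimeter and
\begin{equation}\label{defI}
\cIa(E):=\inf_{\mu}\int_{E\times E}k(x-y)\,d\mu(x)\,d\mu(y),\qquad
k(z):=\begin{cases}|z|^{-(n-\alpha)}&\text{if }\alpha<n,\\ -\log|z|&\text{if }\alpha=n,\end{cases}
\end{equation}
where $\mu$ ranges over the probability measures on $E$. The set $E$ represents a conducting drop with total charge $Q$. Surface tension favors the ball, while the repulsion between the charges tends to deform it. The Coulomb interaction, which goes back to Rayleigh \cite{Ray}, corresponds to $\alpha=2$, and larger values of $\alpha$ describe interactions of longer range. For $\alpha>1$ the problem has no solution among general sets, see \cite{GNR15,MN}. Goldman, Novaga and Ruffini introduced the convexity constraint in \cite{GNR18} and proved that \eqref{minproblem} always has a minimizer.

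The basic question about this model is whether a weakly charged drop is round. For $\alpha=2$, the ball was shown in \cite{GNR15} to be stable under $C^{1,1}$ perturbations when $Q$ is small. That paper left open the extension to the other exponents and to Lipschitz perturbations. The minimality of the ball in \eqref{minproblem} for small $Q$ was then obtained for $n=\alpha=2$ in \cite{GNR18}, and for $\alpha=2<n$ by Prunier \cite{Pru}, who also treated Lipschitz perturbations. For $\alpha\le1$ it holds even without the convexity constraint by \cite{GNR24}, where stability estimates for nearly spherical sets below the Coulomb exponent are developed. To our knowledge the whole range $\alpha>2$ has remained open. One might expect a positive answer there as well, since it is positive for every $\alpha\in(0,n)$ if the charge is spread uniformly over $E$, see \cite{FFMMM}.

Our first result answers the question for all $n$ and $\alpha$. To include the logarithmic kernel, we set $L(t):=1$ if $\alpha<n$ and $L(t):=\log(2+1/t)$ if $\alpha=n$.

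\begin{theorem}\label{thm:ball}
Let $n\ge2$ and $\alpha\in(0,n]$.
\begin{itemize}
\item[(i)] If $\alpha\le3$, there is $\bar Q=\bar Q(n,\alpha)>0$ such that for $Q\le\bar Q$ the minimizers of \eqref{minproblem} are exactly the translates of $B$.
\item[(ii)] If $\alpha>3$, there is no $Q>0$ for which $B$ is a minimizer of \eqref{minproblem}. Moreover, for $Q\ll1$ every minimizer $E_Q$ satisfies
\[
\cF(B)-\cF(E_Q)\simeq Q^2\left(\frac{Q^2}{L(Q)}\right)^{\frac2{\alpha-3}}.
\]
\end{itemize}
\end{theorem}

Thus weakly charged convex drops are round for every kernel in dimensions two and three, and this fails in all higher dimensions. Theorem \ref{thm:ball} follows from an optimal bound for the gain in Riesz energy in terms of the isoperimetric deficit $D(E):=P(E)-P(B)$. Let
\[
\theta(d):=d\quad\text{if }\alpha\le3,\qquad\qquad\theta(d):=\left(\frac d{L(d)}\right)^{\frac2{\alpha-1}}\quad\text{if }\alpha>3 .
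\]

\begin{theorem}\label{thm:ineq}
Every convex body $E$ with $|E|=|B|$ satisfies
\begin{equation}\label{mainineq}
\cIa(B)-\cIa(E)\les\theta(D(E)).
\end{equation}
If $\alpha\le3$, then \eqref{mainineq} also holds for all small Lipschitz perturbations of $B$ in the sense of Definition \ref{def:ns}, convex or not. If $\alpha>3$, then for every $0<d\ll1$ there is a convex body $E$ with $|E|=|B|$, $D(E)\le d$ and $\cIa(B)-\cIa(E)\ges\theta(d)$.
\end{theorem}

The second question concerns regularity. For the logarithmic energy in the plane, minimizers are $C^{1,1}$ for every charge \cite{GNR18}. Lamboley and Prunier \cite{LP} proved $C^{1,1}$ regularity in every dimension for convex minimizers of a large class of perturbations of the perimeter, but it was not known whether capacitary energies behave in the same way, see \cite[Remark 1.3]{GNP}. Above the threshold they do not.

\begin{theorem}\label{thm:sing}
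Let $\alpha>3$ and $Q>0$. Then no convex body of class $C^{1,1}$ is a local minimizer of \eqref{minproblem} for the Hausdorff distance.
\end{theorem}

In particular, the regularity theorem of \cite{GNR18} for the logarithmic energy fails in every dimension $n\ge4$, for every charge and every minimizer.

We now describe the proofs. The starting point is the exterior perturbation used by Goldman, Novaga and Prade \cite[Lemma 5.3 and Construction 5.4]{GNP} in their proof of Young's law for planar charged droplets. They enlarge a convex set by the region between its boundary and two tangent lines, which preserves convexity, and restore the volume by a dilation. For their purposes it suffices to know that the enlargement does not increase the Riesz energy. Here we estimate how much the energy decreases. Attaching to $B$ a tangent cone of height $t$ costs about $t^{(n+1)/2}$ in perimeter. The potential is lower by about $t$ on the cone, so charge flows into it, and for $2<\alpha<n$ this saves at least about $t^{2+(n-\alpha)/2}$. This saving dominates exactly when $\alpha>3$. Attaching enough cones to hold all the charge gives the optimal sets of Theorem \ref{thm:ineq}.

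For the inequality \eqref{mainineq}, the argument of \cite{Pru} composes the potential of the ball with a bi-Lipschitz map. This is not available for $\alpha>2$, since such maps do not preserve $H^{\alpha/2}$. We transport the equilibrium measure instead, and control the redistribution of the charge by duality. The duality estimate, Lemma \ref{lem:dual}, holds on Lipschitz boundaries for every $\alpha>2$, including the critical value $\alpha=3$. When $\alpha>3$ we also use convexity, in order to discard the high frequencies.

In Theorem \ref{thm:sing} cones are no longer adequate, because the charge might lie on flat directions of $\partial E$, where a cone is expensive. We therefore move the support planes by a small random amount. To see that the charge can exploit this motion, we prove that the normal oscillates at a linear rate on the support of the equilibrium measure. This rests on a second order condition for the potential, in the spirit of \cite{BCLR}, and on an entropy count of the type used for conical densities in \cite{SSS}.

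\begin{remark}
The same threshold appears in \cite{CMSVW} for a different problem, namely whether the Riesz equilibrium measure in a radial external field can be supported on a sphere.
\end{remark}

One question remains open. We expect that for $\alpha>3$ minimizers have edges, and that the charge is concentrated on them. Theorem \ref{thm:sing} shows that the curvature is unbounded, but it does not exclude that $\partial E$ is $C^1$.

Section \ref{sec:prelim} collects notation and known facts. Section \ref{sec:stab} deals with the range $\alpha\le3$. In Section \ref{sec:instab} we treat $\alpha>3$ and prove Theorems \ref{thm:ball} and \ref{thm:ineq}. Section \ref{sec:sing} contains the proof of Theorem \ref{thm:sing}.

\section{Preliminaries}\label{sec:prelim}

We set $s:=n-\alpha$ and $\S:=\partial B$, and we denote by $\sigma$ the uniform probability measure on $\S$. The outer unit normal of a set is $\nu$, the push-forward of a measure $\mu$ by a map $T$ is $T_\#\mu$, and $\EE$ is the expectation. The notation $X\les Y$ means $X\le CY$, and $X\simeq Y$ means $X\les Y\les X$. We write $X\ll1$ if $X$ is below a suitable small constant. Up to the end of Section \ref{sec:instab}, constants depend only on $n$, $\alpha$ and the order of the derivatives involved.

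\subsection{Riesz energies and equilibrium measures}

Our references are \cite{Lan} and \cite{GNR15}. With $c_s:=s$ for $s>0$ and $c_0:=1$,
\begin{equation}\label{derk}
\nabla k(z)=-c_s\frac z{|z|^{s+2}},\qquad D^2k(z)=\frac{c_s}{|z|^{s+2}}\left((s+2)\frac{z\otimes z}{|z|^2}-\mathrm{Id}\right).
\end{equation}
Distinguishing whether or not $|z-z'|\le\frac12\max(|z|,|z'|)$, we get
\begin{equation}\label{lipk}
|\nabla k(z)-\nabla k(z')|\les|z-z'|\left(|z|^{-s-2}+|z'|^{-s-2}\right).
\end{equation}
For a compactly supported measure $\mu$ we write $I(\mu):=\iint k(x-y)\,d\mu\,d\mu$. If $\lambda$ is the difference of two such probability measures of finite energy, then $I(\lambda)=c\int|\hat\lambda|^2|\xi|^{-\alpha}d\xi$ with $c>0$. Hence
\begin{equation}\label{fourier}
\left|\int G\,d\lambda\right|\les\|G\|_{H^{\alpha/2}(\R^n)}\,I(\lambda)^{1/2}\qquad\text{for all }G\in C_c^\infty(\R^n).
\end{equation}
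The energy $\cIa$ is nonincreasing under inclusion. For $\tau>0$ we have $\cIa(\tau E)=\tau^{-s}\cIa(E)$ if $s>0$, and $\cIa(\tau E)=\cIa(E)-\log\tau$ if $s=0$.

Let $E$ be the closure of a bounded Lipschitz domain. The infimum in \eqref{defI} is attained by a unique measure $\mu_E$, whose potential $u:=k*\mu_E$ satisfies
\begin{equation}\label{frostman}
u\ge\cIa(E)\quad\text{on }E,\qquad u=\cIa(E)\quad\text{on }\operatorname{spt}\mu_E .
\end{equation}
The classical statement is that $u\ge\cIa(E)$ quasi-everywhere on $E$ and $u\le\cIa(E)$ on $\operatorname{spt}\mu_E$. It implies \eqref{frostman}, since for $x\in E$ with $u(x)<\infty$ the averages of $u$ over $E\cap B_r(x)$ tend to $u(x)$ by dominated convergence. If $\alpha>2$, then $u$ is strictly superharmonic by \eqref{derk}, so that \eqref{frostman} gives $\operatorname{spt}\mu_E\subset\partial E$. In particular $\mu_B=\sigma$ in this case.

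\subsection{Nearly spherical sets}

We fix a small constant $\eps_0=\eps_0(n,\alpha)>0$.

\begin{definition}\label{def:ns}
A set $E$ is nearly spherical if $|E|=|B|$, its barycenter is $0$, and
\[
E=\{r\omega:\ \omega\in\S,\ 0\le r\le1+\varphi(\omega)\}\qquad\text{with }\|\varphi\|_{W^{1,\infty}(\S)}\le\eps_0 .
\]
\end{definition}

For such a set, Fuglede's inequality \cite{Fug}, \cite[Theorem 3.1]{Fus} and the volume constraint give
\begin{equation}\label{fuglede}
\|\varphi\|_{H^1(\S)}^2\les D(E),\qquad|\bar\varphi|\les\|\varphi\|_{L^2(\S)}^2\les D(E),\qquad\text{where }\bar\varphi:=\int\varphi\,d\sigma .
\end{equation}
A convex body with $|E|=|B|$ and $D(E)\ll1$ is nearly spherical after a translation, see \cite[Lemma 3.3]{Fus}.

We extend $\varphi$ as a $0$-homogeneous function and put $V(x):=\varphi(x)x$ and $T(x):=x+V(x)$, so that $E=T(B)$. We have $|DV(x)|\les(|\varphi|+|\nabla\varphi|)(x/|x|)\les\eps_0$. If $dO$ is the Haar probability measure on $SO(n)$, then for all $x,y\in\R^n$,
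\begin{equation}\label{average}
\int O^{-1}V(Ox)\,dO=\bar\varphi\,x,\qquad\int|V(Ox)-V(Oy)|^2dO\les D(E)\,|x-y|^2 .
\end{equation}
The inequality follows by integrating $|DV|^2$ along the segment $[Ox,Oy]$ and using \eqref{fuglede}.

\subsection{Sobolev norms and partitions of unity}

On $\R^n$ as well as on $\S$, finite sums satisfy
\begin{equation}\label{ortho}
\|G_j\|_{H^{\beta\pm1}}\les2^{\pm j}a_j\ \text{ for all }j\quad\Longrightarrow\quad\Big\|\sum_jG_j\Big\|_{H^\beta}^2\les\sum_ja_j^2 .
\end{equation}
Indeed, for $i\le j$ we have $|\langle G_i,G_j\rangle_{H^\beta}|\le\|G_i\|_{H^{\beta+1}}\|G_j\|_{H^{\beta-1}}\les2^{i-j}a_ia_j$.

For each $0<r\ll1$ we fix a smooth partition of unity $\{\eta_i^r\}_i$ on $\S$. We require that $\eta_i^r\ge0$ is supported in a cap $U_i^r$ of radius $r$, that $|D^q\eta_i^r|\les r^{-q}$, and that the concentric caps $10U_i^r$ have bounded overlap.

\section{Stability of the ball for $\alpha\le3$}\label{sec:stab}

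In this section $E$ is nearly spherical and $D:=D(E)$. We begin with the range $\alpha\le2$, for which we claim no novelty, see \cite{GNR18,GNR24,Pru}. We include a short proof based on the competitor of \cite{Pru}.

\begin{lemma}\label{lem:small}
If $\alpha\le2$, then $\cIa(B)-\cIa(E)\les D$.
\end{lemma}

\begin{proof}
If $n=\alpha=2$, then $e^{-\cIa(E)}=|\Phi'(\infty)|$, where $\Phi$ maps the exterior of $B$ conformally onto that of $E$. By the mean value property $|\Phi'(\infty)|\le P(E)/2\pi$, and the claim follows.

Otherwise $\alpha<n$. Up to a constant factor, $1/\cIa(E)$ is then the least squared $\dot H^{\alpha/2}$ seminorm of a function which equals $1$ on $E$ and vanishes at infinity. Let $g$ be the radial optimal function for $B$. It suffices to show that $[g\circ T^{-1}]^2\le(1+CD)[g]^2$. For $\alpha=2$ this follows from \eqref{fuglede} and
\[
[g\circ T^{-1}]^2=[g]^2\int\left((1+\varphi)^{n-2}+(1+\varphi)^{n-4}|\nabla\varphi|^2\right)d\sigma .
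\]
For $\alpha<2$ we have
\[
[g\circ T^{-1}]^2=\iint\frac{|g(x)-g(y)|^2}{|x-y|^{n+\alpha}}J(x,y)\,dx\,dy,\qquad J:=\frac{(1+\varphi(x))^n(1+\varphi(y))^n|x-y|^{n+\alpha}}{|Tx-Ty|^{n+\alpha}},
\]
and
\begin{multline*}
J=1+n\varphi(x)+n\varphi(y)-(n+\alpha)\frac{(x-y)\cdot(V(x)-V(y))}{|x-y|^2}\\
+O\left(\varphi(x)^2+\varphi(y)^2+\frac{|V(x)-V(y)|^2}{|x-y|^2}\right).
\end{multline*}
As $g$ is radial, we may replace $J(x,y)$ by $\int J(Ox,Oy)\,dO$. This equals $1+O(D)$ by \eqref{fuglede} and \eqref{average}.
\end{proof}

From now on $\alpha>2$, that is $s+1<n-1$. We define
\[
v:=k*(T_\#\sigma)\quad\text{on }\R^n,\qquad w:=\cIa(B)-v\circ T\quad\text{on }\S .
\]
Since $\mu_E$ is supported on $\partial E$, we have $\mu_E=T_\#m$ for a probability measure $m$ on $\S$. We set
\[
\lambda:=m-\sigma,\qquad e:=I(T_\#\lambda)\ge0 .
\]
Expanding $I(T_\#\sigma+T_\#\lambda)$ and using $\lambda(\S)=0$, we find
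\begin{equation}\label{master}
\cIa(B)-\cIa(E)=\int w\,d\sigma+2\int w\,d\lambda-e .
\end{equation}
The next two lemmas hold for every $\alpha\in(2,n]$.

\begin{lemma}\label{lem:w}
We have $|\int w\,d\sigma|\les D$ and $\|w\|_{H^1(\S)}^2\les D$. Moreover, $|\nabla v|\les1$, and $\nabla v(Tx)\cdot x<0$ for all $x\in\S$.
\end{lemma}

\begin{proof}
For $x\in\S$ we have $w(x)=\int(k(x-y)-k(Tx-Ty))\,d\sigma(y)$. By Taylor's formula,
\[
k(Tx-Ty)-k(x-y)=\nabla k(x-y)\cdot(V(x)-V(y))+O\left(|x-y|^{-s-2}|V(x)-V(y)|^2\right).
\]
By \eqref{fuglede} and \eqref{average}, the average of this expression over rotations is $O(D|x-y|^{-s})$. Integrating with respect to $\sigma\otimes\sigma$ gives the first estimate.

Since $s+1<n-1$, the function $v$ is of class $C^1$ with $|\nabla v|\les1$. Let $u_B:=k*\sigma$. By \eqref{lipk}, for $x\in\S$,
\begin{equation}\label{gradv}
|\nabla v(Tx)-\nabla u_B(x)|\les\int\frac{|V(x)-V(y)|}{|x-y|}\,\frac{d\sigma(y)}{|x-y|^{s+1}}=:Z(x).
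\end{equation}
By symmetry and \eqref{derk}, $\nabla u_B(x)=-cx$ on $\S$ for some $c>0$. As $Z\les\eps_0$, this proves the last assertion. It also shows that $|\nabla w|\les|DV|+Z$ a.e.\ on $\S$. By the Cauchy--Schwarz inequality and \eqref{average},
\[
\int Z^2d\sigma\les\iint\frac{|V(x)-V(y)|^2}{|x-y|^{s+3}}\,d\sigma\,d\sigma\les D .
\]
Thus $\|\nabla w\|_{L^2}^2\les D$, and Poincar\'e's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:dual}
For every $g\in C^\infty(\S)$,
\[
\left|\int g\,d\lambda\right|\les\|g\|_{H^{(\alpha-1)/2}(\S)}\sqrt e .
\]
\end{lemma}

\begin{proof}
By density we may assume that $g=\sum_{j\ge0}g_j$ is a finite sum, where $g_j$ is a combination of spherical harmonics with degrees in $[2^j-1,2^{j+1}-1)$. Then $\|g_j\|_{H^q}\les2^{jq}\|g_j\|_{L^2}$. Choose $\chi_j\in C_c^\infty(\R^n)$ equal to $1$ on $\partial E$, supported within distance $2^{-j-2}$ of $\partial E$, and with $|D^q\chi_j|\les2^{jq}$. Define
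\[
G_j(x):=\chi_j(x)\,g_j(x/|x|),\qquad G:=\sum_jG_j .
\]
Since $\varphi$ is Lipschitz, every ray from the origin meets $\operatorname{spt}\chi_j$ in a set of length $\les2^{-j}$. Integrating in polar coordinates we obtain
\[
\|G_j\|_{H^q(\R^n)}\les2^{j(q-1/2)}\|g_j\|_{L^2(\S)}
\]
for integers $q\ge0$, and then for all real $q\ge0$ by interpolation. We apply \eqref{ortho} with $\beta=\alpha/2>1$ and get
\[
\|G\|_{H^{\alpha/2}(\R^n)}^2\les\sum_j2^{j(\alpha-1)}\|g_j\|_{L^2}^2\simeq\|g\|_{H^{(\alpha-1)/2}(\S)}^2 .
\]
As $G\circ T=g$ on $\S$, the claim follows from \eqref{fourier} applied to $T_\#\lambda$.
\end{proof}

\begin{theorem}\label{thm:stab}
If $\alpha\le3$, every nearly spherical set satisfies $\cIa(B)-\cIa(E)\les D(E)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:small} we may assume that $\alpha>2$. The Lipschitz function $w$ can be approximated by smooth functions both uniformly and in $H^1$. Since $(\alpha-1)/2\le1$, Lemmas \ref{lem:dual} and \ref{lem:w} give $|\int w\,d\lambda|\les\sqrt{De}$. By \eqref{master},
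\[
\cIa(B)-\cIa(E)\le CD+C\sqrt{De}-e\les D.\qedhere
\]
\end{proof}

\section{The optimal inequality for $\alpha>3$}\label{sec:instab}

Except in the final two proofs, we assume in this section that $\alpha>3$, that is $s+2<n-1$. We first build the competitors. They are a version of \cite[Construction 5.4]{GNP} in higher dimension, performed at many points at once.

\begin{construction}\label{cones}
Given $0<t\ll1$ and $\omega_1,\dots,\omega_N\in\S$, let $F$ be the convex hull of $B$ and of the points $(1+t)\omega_i$. Let $\mu_i$ be the image of the uniform probability measure on the cap $\{\omega\in\S:|\omega-\omega_i|\le\sqrt t\}$ under the map $\omega\mapsto\frac12(\omega+(1+t)\omega_i)$. Since $\omega\cdot\omega_i\ge1-t/2$ on this cap,
\begin{equation}\label{mui}
\operatorname{spt}\mu_i\subset F\cap\{|x|\ge1+t/4\},\qquad I(\mu_i)\les t^{-s/2}L(t).
\end{equation}
\end{construction}

\begin{lemma}\label{lem:cones}
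For $0<t\ll1$ there is a convex body $E_t$ with $|E_t|=|B|$ such that
\[
D(E_t)\les t^{\frac{\alpha-1}2}L(t)\qquad\text{and}\qquad\cIa(B)-\cIa(E_t)\ges t .
\]
\end{lemma}

\begin{proof}
Let $F$ be as in Construction \ref{cones}. If $\omega\in\S$ satisfies $|\omega-\omega_i|^2\ge2t$ for all $i$, then $F\subset\{x\cdot\omega\le1\}$, so that $\omega\in\partial F$. Hence $\partial F$ coincides with $\S$ outside a set of directions of measure $\les Nt^{(n-1)/2}$. The area element of $\partial F$ as a radial graph is $|x|^n/(x\cdot\nu)$, which is at most $(1+t)^n$ because $B\subset F\subset(1+t)B$. Therefore, for every choice of the points,
\begin{equation}\label{cost}
(P(F)-P(B))+(|F|-|B|)\les Nt^{\frac{n+1}2}.
\end{equation}

We now choose the $\omega_i$ independently with law $\sigma$, and set $\mu:=\frac1N\sum_i\mu_i$ and $\bar\mu:=\EE\mu_1$. Then
\[
\EE I(\mu)=\left(1-\frac1N\right)I(\bar\mu)+\frac1NI(\mu_1).
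\]
Let $\sigma_r$ be the uniform probability measure on $r\S$. By \eqref{mui}, $\bar\mu$ is an average of measures $\sigma_r$ with $1+t/4\le r\le1+t$. The potential of $\sigma_r$ is radial and superharmonic, hence radially nonincreasing. The mutual energy of $\sigma_r$ and $\sigma_{r'}$ is thus nonincreasing in both $r$ and $r'$, and
\[
I(\bar\mu)\le I(\sigma_{1+t/4})\le\cIa(B)-ct .
\]
Take $N:=\lceil Kt^{-1-s/2}L(t)\rceil$ with a large constant $K$. By \eqref{mui} and $|I(\bar\mu)|\les1$, we get $\EE I(\mu)\le\cIa(B)-ct/2$. So $\cIa(F)\le\cIa(B)-ct/2$ for some choice of the points.

For this $N$, the right-hand side of \eqref{cost} is of order $t^{(\alpha-1)/2}L(t)$, which is $o(t)$ since $\alpha>3$. The dilation which brings the volume of $F$ back to $|B|$ therefore raises $\cIa$ by $o(t)$, and it lowers the perimeter. We call $E_t$ the dilated set.
\end{proof}

We turn to the converse estimate. Let $E$ be convex and nearly spherical, and recall the notation $D,v,w,m,\lambda,e$ of Section \ref{sec:stab}. Lemma \ref{lem:dual} can no longer be applied to $w$. However, convexity provides good smooth majorants of $w$.

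\begin{lemma}\label{lem:maj}
For $0<r\ll1$ there are functions $g_r\in C^\infty(\S)$ such that
\begin{gather}
w\le g_r+Cr^2,\qquad\|g_r-w\|_{L^2}\les r\sqrt D,\qquad\|g_r\|_{H^{(\alpha-1)/2}}\les r^{\frac{3-\alpha}2}\sqrt D,\label{maj1}\\
\sum_i\sup_{U_i^r}|g_r-g_{2r}|^2\les r^{3-n}D.\label{maj2}
\end{gather}
\end{lemma}

\begin{proof}
Since $s+2<n-1$, \eqref{lipk} shows that $\nabla v$ is Lipschitz with constant $\les1$. Let $\omega(\cdot)$ be a great circle parametrized by arc length, and let $R:=1+\varphi(\omega)$. The convexity of $E$ gives $(1/R)''+1/R\ge0$, hence $R''\le C$ in the sense of distributions. Moreover,
\[
(w\circ\omega)''=-(\nabla v(R\omega)\cdot\omega)\,R''+O(1).
\]
By Lemma \ref{lem:w} the coefficient of $R''$ is positive and bounded, so $(w\circ\omega)''\le C$.

The central projection onto a tangent plane maps great circles to lines, and $|\nabla w|\les1$. In the corresponding chart $z$, the function $w-C|z|^2$ is thus concave in a fixed neighborhood of $0$. The gradient of a concave function on a ball is bounded by a constant times the average of its modulus on a concentric ball of proportionally larger radius. Writing $U_i=U_i^r$, we deduce that
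\[
\operatorname*{osc}_{U_i}w\le C_1r\fint_{2U_i}|\nabla w|+Cr^2 .
\]
We define
\[
g_r:=\sum_ia_i^r\eta_i^r,\qquad a_i^r:=\fint_{U_i}w+C_1r\fint_{2U_i}|\nabla w| ,
\]
so that $w\le g_r+Cr^2$.

Put $\delta_i:=r\fint_{10U_i}|\nabla w|$. By Lemma \ref{lem:w}, $\sum_i\delta_i^2\les r^{3-n}D$. By Poincar\'e's inequality, every coefficient $a_j^r$ or $a_j^{2r}$ whose cap meets $U_i$ differs from $\fint_{U_i}w$ by $O(\delta_i)$. Hence on $U_i$ we have
\[
\Big|g_r-\fint_{U_i}w\Big|+|g_r-g_{2r}|\les\delta_i,\qquad|D^qg_r|\les r^{-q}\delta_i\quad\text{for }q\ge1 .
\]
This gives \eqref{maj2} and, with Poincar\'e's inequality on $U_i$, the bound on $\|g_r-w\|_{L^2}$. It also gives $\|g_r\|_{H^q}\les r^{1-q}\sqrt D$ for integers $q\ge1$, and the last estimate in \eqref{maj1} follows by interpolation.
\end{proof}

\begin{theorem}\label{thm:upper}
If $\alpha>3$ and $E$ is convex and nearly spherical with $D(E)\ll1$, then \eqref{mainineq} holds.
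\end{theorem}

\begin{proof}
We may assume that $D>0$. Let $\ell$ be a negative power of $2$ with $\ell^{\alpha-1}L(\ell)\simeq D$, so that $\ell^2\simeq\theta(D)$ and $D\les\ell^2$. By \eqref{master} and Lemma \ref{lem:w}, it is enough to prove that
\begin{equation}\label{goal}
\int w\,d\lambda\les\ell^2+\ell\sqrt e .
\end{equation}
Let $\ell\le\ell'\ll1$. Since $m$ is a probability measure, \eqref{maj1} and Lemma \ref{lem:dual} yield
\begin{equation}\label{split}
\begin{split}
\int w\,d\lambda&\le C\ell^2+\int(g_\ell-g_{\ell'})\,dm+\int(g_{\ell'}-w)\,d\sigma+\int g_{\ell'}\,d\lambda\\
&\le\int(g_\ell-g_{\ell'})\,dm+C\left(\ell^2+\ell'\sqrt D+(\ell')^{\frac{3-\alpha}2}\sqrt{De}\right).
\end{split}
\end{equation}
If $\alpha<n$, we take $\ell'=\ell$ and obtain \eqref{goal}.

Let now $\alpha=n\ge4$. All radii below are powers of $2$. We take $\ell'\simeq\ell^{9/10}$. Then $\ell'\sqrt D\les\ell^2$ and $(\ell')^{3-n}D\les\ell^2$, so only the integral in the last line of \eqref{split} needs to be estimated. Set
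\[
h_r:=\sum_i\Big(\int\eta_i^r\,d\lambda\Big)\eta_i^r,\qquad b_r^2:=\int h_r\,d\lambda=\sum_i\Big(\int\eta_i^r\,d\lambda\Big)^2 .
\]
We have $\|h_r\|_{H^q}\les r^{(n-1)/2-q}b_r$ for $q\ge0$. Summing over $r\in[\ell',\ell^{4/5}]$, we get from Lemma \ref{lem:dual} and \eqref{ortho} that $\sum b_r^2\les(\sum b_r^2)^{1/2}\sqrt e$. Hence some $\bar r$ in this range satisfies $b_{\bar r}^2\les e/L(\ell)$. Since $m\ge0$, for all $r\le\bar r$ we have
\[
\sum_i\Big(\int\eta_i^r\,dm\Big)^2\le(m\otimes m)\big(\{|x-y|\le2\bar r\}\big)\les\sum_i\Big(\int\eta_i^{\bar r}\,dm\Big)^2\les b_{\bar r}^2+\bar r^{n-1}\les\frac e{L(\ell)}+\ell^{12/5}.
\]
By \eqref{maj2} and the Cauchy--Schwarz inequality,
\[
\int(g_\ell-g_{\ell'})\,dm\les\sum_{\ell\le r<\ell'}(r^{3-n}D)^{1/2}\left(\frac e{L(\ell)}+\ell^{12/5}\right)^{1/2}\les\ell\sqrt e+\ell^2,
\]
where we used that $\ell^{3-n}D\simeq\ell^2L(\ell)$. This proves \eqref{goal}.
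\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
The statement on nearly spherical sets is Theorem \ref{thm:stab}. Let $E$ be a convex body with $|E|=|B|$. If $D(E)\ll1$, then \eqref{mainineq} follows from Theorems \ref{thm:stab} and \ref{thm:upper}. Assume instead that $D(E)\ges1$. If $\alpha<n$, we simply use $\cIa(E)\ge0$. If $\alpha=n$, we use $\cIa(E)\ge-\log\operatorname{diam}(E)$ and the bound $\operatorname{diam}(E)\les P(E)^{n-1}|E|^{2-n}$ of \cite[Lemma 4.1]{EFT}. In both cases
\[
\cIa(B)-\cIa(E)\les\log(2+D(E))\les\theta(D(E)).
\]
The last statement follows from Lemma \ref{lem:cones} with $t=c\,\theta(d)$ and $c$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
If $\alpha\le3$, then \eqref{mainineq} gives $\cF(E)-\cF(B)\ge(1-CQ^2)D(E)$. Since $D(E)>0$ unless $E$ is a ball, (i) follows.

Let $\alpha>3$. By Lemma \ref{lem:cones},
\[
\cF(B)-\cF(E_t)\ge cQ^2t-Ct^{\frac{\alpha-1}2}L(t),
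\]
which for any $Q>0$ is positive when $t$ is small. For $Q\ll1$ set $t_Q:=(Q^2/L(Q))^{2/(\alpha-3)}$. Taking for $t$ a small multiple of $t_Q$, we get $\cF(B)-\cF(E_Q)\ges Q^2t_Q$.

Conversely, let $D:=D(E_Q)>0$ and $t:=\theta(D)$. By \eqref{mainineq},
\[
0<\cF(B)-\cF(E_Q)\le CQ^2t-D .
\]
As $\theta(D)\les D^{2/(\alpha-1)}$ and $Q\ll1$, this forces $D\ll1$. Then $t^{(\alpha-1)/2}L(t)\simeq D\les Q^2t$, so that $t\les t_Q$. Hence $\cF(B)-\cF(E_Q)\les Q^2t_Q$.
\end{proof}

\section{Failure of regularity for $\alpha>3$}\label{sec:sing}

Throughout this section $\alpha>3$ and $E$ is a convex body of class $C^{1,1}$. Constants may now depend on $E$. The normal $\nu$ is Lipschitz on $\partial E$, and $E$ is a union of balls of a fixed radius, see \cite[Section 2.4]{Hor}. Thus
\[
E=E_0+2\rho B
\]
for some $\rho>0$ and some compact convex set $E_0$. We write $\mu:=\mu_E$, $u:=k*\mu$ and $\Gamma:=\operatorname{spt}\mu\subset\partial E$. The first two lemmas do not use any minimality of $E$.

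\begin{lemma}\label{lem:pot}
The function $U(x):=\int|x-y|^{-s-2}d\mu(y)$ is bounded on $\R^n$, and $\nabla u=\nabla k*\mu$ is Lipschitz. The measure $\mu$ is not concentrated on the tangent plane at any point of $\Gamma$. Moreover, $\nabla u=-p\,\nu$ on $\Gamma$ for a continuous function $p>0$.
\end{lemma}

\begin{proof}
Fix $x\in\Gamma$ and let $\nu=\nu(x)$. For $r\le\rho$, the disc
\[
\Sigma_r:=\left\{x-\frac{r^2}\rho\nu+z:\ z\perp\nu,\ |z|\le r\right\}
\]
lies in the interior tangent ball of radius $\rho$ at $x$, hence in $E$. By \eqref{frostman},
\begin{equation}\label{meanineq}
0\le\fint_{\Sigma_r}u-u(x)=\int K_r\,d\mu,\qquad K_r(y):=\fint_{\Sigma_r}k(z-y)\,dz-k(x-y).
\end{equation}
Let $\Delta'$ be the Laplacian in the directions orthogonal to $\nu$. By \eqref{derk},
\begin{equation}\label{tanglap}
\Delta'k(z)\le-c_s(\alpha-3)|z|^{-s-2}.
\end{equation}
If $y\in E$ and $\delta:=|x-y|\ge Hr$, with $H$ a large constant, then Taylor's formula gives for small $r$
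\[
K_r(y)=\frac{r^2}{2(n+1)}\Delta'k(x-y)+O\left(r^2\delta^{-s-1}+r^4\delta^{-s-2}+r^3\delta^{-s-3}\right)\le r^2\left(C-c\,\delta^{-s-2}\right).
\]
If instead $y=x+ry'$ with $|y'|\le H$, then by scaling
\[
K_r(y)=r^{-s}\left(\kappa\Big(y'+\frac r\rho\nu\Big)-k(y')\right),\qquad\kappa(y'):=\fint_{B\cap\nu^\perp}k(z-y')\,dz .
\]
By \eqref{tanglap}, $k$ is strictly superharmonic on every hyperplane parallel to $\nu^\perp$, so $k-\kappa>0$ everywhere. Since $\kappa$ is continuous and $k$ is lower semicontinuous, $k-\kappa\ge c>0$ on $\{|y'|\le H\}$. Thus $K_r(y)\le0$ in this region for small $r$. Now \eqref{meanineq} gives
\[
\int_{|x-y|\ge Hr}|x-y|^{-s-2}d\mu(y)\les1,
\]
and letting $r\to0$ we get $U\les1$ on $\Gamma$. If $z\in\R^n$ and $x$ is a point of $\Gamma$ closest to $z$, then $|x-y|\le2|z-y|$ for all $y\in\Gamma$. Hence $U$ is bounded on $\R^n$, and $\nabla u$ is Lipschitz by \eqref{lipk}.

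If $\mu$ were concentrated on the tangent plane at $x\in\Gamma$, we would have $u(x-\eps\nu)<u(x)$ for $\eps>0$, against \eqref{frostman}. Finally, $x$ minimizes $u$ on $\partial E$, so $\nabla u(x)=-p(x)\nu(x)$ with
\[
p(x)=c_s\int\frac{(x-y)\cdot\nu(x)}{|x-y|^{s+2}}\,d\mu(y).
\]
The integrand is nonnegative by convexity and vanishes only on the tangent plane. Thus $p>0$.
\end{proof}

Next we show that $\nu$ oscillates at a linear rate on $\Gamma$. Given a compact set $A\subset\Gamma$ and $r>0$, we define a symmetric measure on $A\times A$ by
\[
\gamma_r:=\sum_{K}\frac{\mu|_{A\cap K}\otimes\mu|_{A\cap K}}{\mu(A\cap K)},
\]
where $K$ runs over the cubes $r(j+[0,1)^n)$, $j\in\mathbb{Z}^n$, with $\mu(A\cap K)>0$. Both marginals of $\gamma_r$ are equal to $\mu|_A$, and $|x-x'|\le\sqrt n\,r$ on its support.

\begin{lemma}\label{lem:osc}
Every Borel set $A_0\subset\Gamma$ with $\mu(A_0)>0$ contains a compact set $A$ such that, for some integer $b\ge2$,
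\begin{equation}\label{osc}
\limsup_{r\to0}\gamma_r\big(\{(x,x'):\ |\nu(x)-\nu(x')|\ge r/b\}\big)>0 .
\end{equation}
In particular, every level set of $\nu$ is $\mu$-negligible.
\end{lemma}

\begin{proof}
\textit{Step 1. Linearization of the normal.} By Egorov's theorem there is a compact set $A_1\subset A_0$ with $\mu(A_1)>0$ such that
\[
\sup_{x\in A_1}\int_{B_\delta(x)}|x-y|^{-s-2}d\mu(y)\to0\qquad\text{as }\delta\to0 .
\]
Then $M(x):=\int D^2k(x-y)\,d\mu(y)$ is continuous on $A_1$. Using \eqref{lipk} for $y\in B_\delta(x)$ and Taylor's formula for $y\notin B_\delta(x)$, we find
\[
\nabla u(x')-\nabla u(x)=M(x)(x'-x)+o(|x'-x|)\qquad\text{uniformly for }x,x'\in A_1 .
\]
Fix $x_0\in\operatorname{spt}(\mu|_{A_1})$ and let $\nu_0:=\nu(x_0)$. Let $\Pi$ be the orthogonal projection onto $\nu_0^\perp$, and put $\Lambda:=-p(x_0)^{-1}\Pi M(x_0)$. Recall that $\nu=-\nabla u/|\nabla u|$ on $\Gamma$. For every integer $b\ge2$, the intersection $A$ of $A_1$ with a small enough closed ball around $x_0$ therefore satisfies $\mu(A)>0$ and
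\begin{equation}\label{linear}
|\nu(x')-\nu(x)-\Lambda(x'-x)|+|\nu_0\cdot(x'-x)|\le\frac{|x'-x|}b\qquad\text{for all }x,x'\in A .
\end{equation}

\textit{Step 2. The space $W:=\nu_0^\perp\cap\ker\Lambda$ has dimension $d<s+2$.} The quadratic form of $M(x_0)$ vanishes on $W$. Taking its trace on $W$ and using \eqref{derk}, we get
\[
\int\left((s+2)\frac{|\Pi_W(x_0-y)|^2}{|x_0-y|^2}-d\right)\frac{d\mu(y)}{|x_0-y|^{s+2}}=0,
\]
where $\Pi_W$ is the orthogonal projection onto $W$. If $d\ge s+2$, the integrand is nonpositive, and it is negative outside $x_0+W$. Then $\mu$ is concentrated on the tangent plane at $x_0$, which contradicts Lemma \ref{lem:pot}.

\textit{Step 3. Entropy.} Let $\tilde\mu:=\mu|_A/\mu(A)$ and $r_j:=b^{-j}$. Define
\[
\mathcal E_j:=-\sum_K\tilde\mu(K)\log\tilde\mu(K),\qquad\pi_j:=\frac{\gamma_{r_j}(\{|\nu(x)-\nu(x')|\ge r_j/b\})}{\mu(A)},
\]
where the sum runs over the grid cubes of side $r_j$. As $U$ is bounded, $\mu(K)\les r_j^{s+2}$. Hence
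\begin{equation}\label{entlow}
\liminf_{j\to\infty}\mathcal E_j/j\ge(s+2)\log b .
\end{equation}
By Fubini's theorem we can choose in each cube $K$ of positive mass a point $x_K\in A\cap K$, in such a way that the sets $X_K:=\{x\in A\cap K:|\nu(x)-\nu(x_K)|\ge r_j/b\}$ satisfy $\sum_K\tilde\mu(X_K)\le\pi_j$. For $x\in(A\cap K)\setminus X_K$, \eqref{linear} gives
\[
|\Lambda(x-x_K)|+|\nu_0\cdot(x-x_K)|\le(1+\sqrt n)\,r_{j+1},
\]
so $x$ is within distance $Cr_{j+1}$ of $x_K+W$. Thus $(A\cap K)\setminus X_K$ meets at most $C_2b^d$ of the $b^n$ subcubes of $K$ of side $r_{j+1}$, where $C_2$ does not depend on $b$.

A probability vector with $b^n$ entries, which has mass at most $\pi$ outside $C_2b^d$ of them, has entropy at most $\log2+\log(C_2b^d)+\pi\log b^n$. Applying this in each $K$ and summing, we obtain
\[
\mathcal E_{j+1}-\mathcal E_j\le\log(2C_2b^d)+n\,\pi_j\log b .
\]
By Step 2 we can fix $b$ so large that $2C_2b^d<b^{s+2}$. Then \eqref{entlow} forces $\limsup_j\pi_j>0$, which proves \eqref{osc}. The last assertion follows, since \eqref{osc} cannot hold if $\nu$ is constant on $A_0$.
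\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Assume that $|E|=|B|$, and take $A$ and $b$ from Lemma \ref{lem:osc} with $A_0=\Gamma$. We let $r\to0$ along a sequence which realizes the $\limsup$ in \eqref{osc}. Let $a>0$ be a small parameter. Constants may depend on $E$, $Q$, $A$ and $b$, but not on $a$ or $r$.

\textit{Step 1. The competitor.} Let $\eps_i$ be independent symmetric random signs, and define on $\S$
\[
\zeta:=\sum_i\eps_i\,\eta_i^{r/(3b)},\qquad\psi:=ar^2\zeta .
\]
Then $|\zeta|\le1$, $\EE\zeta=0$ and $\EE\zeta^2\ges1$. If $|\omega-\omega'|\ge r/b$, then $\zeta(\omega)$ and $\zeta(\omega')$ are independent. Furthermore, $|\nabla\psi|\les ar$ and $\|\psi\|_{C^2}\les a$.

For small $a$, the function $\rho+\psi$ is the support function of a convex body $G$. This body contains $(\rho+\psi(\omega))\omega+\nabla\psi(\omega)$ for every $\omega\in\S$. We set
\[
F:=E_0+\rho B+G,
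\]
so that $F$ is obtained from $E$ by moving the support plane with normal $\omega$ by $\psi(\omega)$.

If $x\in\partial E$ has normal $\nu$, then $x-2\rho\nu\in E_0$. Hence $F$ contains the closed ball of radius $\rho$ centered at $x+(\psi(\nu)-\rho)\nu+\nabla\psi(\nu)$. This ball contains $x+(\psi(\nu)-t)\nu$ whenever $|\nabla\psi(\nu)|^2/\rho\le t\le\rho$. Therefore, for a suitable constant $C_3$,
\begin{equation}\label{xi}
x+\xi(x)\in F\quad\text{for all }x\in\partial E,\qquad\text{where }\xi:=(\psi(\nu)-C_3a^2r^2)\,\nu .
\end{equation}
Note that $|\xi|\les r^2$ and that $\xi$ has Lipschitz constant $\les r$.

\textit{Step 2. Perimeter and volume.} By the multilinearity of mixed volumes \cite[Chapter 5]{Sch}, $P(F)$ and $|F|$ are polynomials in $\psi$. Each term of degree at least two is the integral of $\psi$ against a mixed area measure which has $\psi$ among its arguments. Since $\psi/a$ is the difference of the support functions of two uniformly bounded convex bodies, such a measure has total variation $\les a$. Consequently, $P(F)-P(E)$ and $|F|-|E|$ are equal, up to $O(a^2r^2)$, to linear functionals of $\psi$. These functionals are $O(ar^2)$ and have zero expectation.

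Let $\tau:=(|B|/|F|)^{1/n}$. It follows that $\tau-1=O(ar^2)$ and $\EE(\tau-1)=O(a^2r^2)$. Moreover, $F$ lies between two dilates of $E$ with ratios $1\pm Car^2$, so $\cIa(F)-\cIa(E)=O(ar^2)$. By the scaling of $P$ and $\cIa$, we conclude that
\begin{equation}\label{geom}
\EE\,\cF(\tau F)-\cF(E)\le Q^2\big(\EE\,\cIa(F)-\cIa(E)\big)+Ca^2r^2 .
\end{equation}

\textit{Step 3. Redistribution of the charge.} We write $\zeta_x:=\zeta(\nu(x))$ and define a function $f$ by
\begin{equation}\label{deff}
f\mu:=\frac14\int(\zeta_x-\zeta_{x'})(\delta_x-\delta_{x'})\,d\gamma_r(x,x').
\end{equation}
On each set $A\cap K$, the function $2f$ is $\zeta_x$ minus its $\mu$-average, and $f=0$ outside $A$. Hence $|f|\le1$ and $(1+f)\mu$ is a probability measure. We claim that
\begin{equation}\label{three}
|\nabla k*(f\mu)|\les r,\qquad\EE\int p\,\zeta_xf\,d\mu\ge c_1>0,\qquad\EE\,I(f\mu)=o(r^2).
\end{equation}
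The first bound follows from \eqref{deff}, \eqref{lipk} and the boundedness of $U$. For the second, the uniform continuity of $p$ gives
\[
\int p\,\zeta_xf\,d\mu=\frac14\int p(x)(\zeta_x-\zeta_{x'})^2d\gamma_r+o(1).
\]
We then use that $\min_\Gamma p>0$, that $\EE(\zeta_x-\zeta_{x'})^2\ges1$ whenever $|\nu(x)-\nu(x')|\ge r/b$, and \eqref{osc}.

For the third bound we write
\[
I(f\mu)=\frac1{16}\iint(\zeta_x-\zeta_{x'})(\zeta_y-\zeta_{y'})\,\Xi\;d\gamma_r(x,x')\,d\gamma_r(y,y'),
\]
with $\Xi:=k(x-y)-k(x'-y)-k(x-y')+k(x'-y')$. We have
\[
|\Xi|\les r^2\sum_{z\in\{x,x'\}}\ \sum_{z'\in\{y,y'\}}|z-z'|^{-s-2}.
\]
For $|x-y|\ge4\sqrt n\,r$ this is Taylor's formula. Otherwise it follows from the inequality $|k(z)-k(re_1)|\les r^2|z|^{-s-2}$, valid for $|z|\les r$. The expectation of $(\zeta_x-\zeta_{x'})(\zeta_y-\zeta_{y'})$ vanishes unless $|\nu(z)-\nu(z')|<r/b$ for one of the four pairs $(z,z')$. In that case $|\nu(z)-\nu(z')|\le Cr$ for all four pairs, because $\nu$ is Lipschitz. Thus
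\[
\EE\,I(f\mu)\les r^2\iint_{|\nu(x)-\nu(y)|\le Cr}\frac{d\mu(x)\,d\mu(y)}{|x-y|^{s+2}} .
\]
The kernel is $\mu\otimes\mu$-integrable by Lemma \ref{lem:pot}, and $\{\nu(x)=\nu(y)\}$ is $\mu\otimes\mu$-negligible by Lemma \ref{lem:osc}. So the integral tends to $0$, and \eqref{three} is proved.

\textit{Step 4. Conclusion.} By \eqref{xi}, the probability measure $\mu':=(\mathrm{id}+\xi)_\#((1+f)\mu)$ is supported in $F$. Since $\xi$ has a small Lipschitz constant,
\[
k(x-y+\xi(x)-\xi(y))=k(x-y)+\nabla k(x-y)\cdot(\xi(x)-\xi(y))+O(r^4|x-y|^{-s-2}).
\]
As $u$ is constant on $\Gamma$ and $\int f\,d\mu=0$, we have $I((1+f)\mu)=\cIa(E)+I(f\mu)$. Using Lemma \ref{lem:pot} and the first bound in \eqref{three}, we obtain
\[
\begin{split}
\cIa(F)\le I(\mu')&=\cIa(E)+I(f\mu)+2\int\xi\cdot\big(\nabla u+\nabla k*(f\mu)\big)(1+f)\,d\mu+O(r^4)\\
&\le\cIa(E)+I(f\mu)-2ar^2\int p\,\zeta_x(1+f)\,d\mu+Ca^2r^2+Cr^3 .
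\end{split}
\]
We take expectations and combine $\EE\zeta=0$, \eqref{three} and \eqref{geom}. This gives
\[
\EE\,\cF(\tau F)-\cF(E)\le\left(Ca^2-2c_1Q^2a\right)r^2+o(r^2).
\]
Fix $a$ so small that the bracket is negative. For all small $r$ in our sequence, some choice of the signs then yields $\cF(\tau F)<\cF(E)$. The sets $\tau F$ are admissible in \eqref{minproblem} and converge to $E$ in the Hausdorff distance. Hence $E$ is not a local minimizer.
\end{proof}

\begin{remark}
If $E=B$, the sets $\tau F$ are smooth and uniformly convex, and they are arbitrarily $C^2$-close to $B$ since $a$ may be taken as small as we wish. For $\alpha>3$ the ball is therefore unstable at every charge also under the $C^{1,1}$ perturbations considered in \cite{GNR15}. Together with Theorem \ref{thm:stab}, this shows that smooth, Lipschitz and convex perturbations all have the same threshold.
\end{remark}

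\end{document}
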